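\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{convention}[theorem]{Convention}

\newcommand{\RR}{\mathbb R}
\newcommand{\sB}{\mathcal B}
\newcommand{\acts}{\curvearrowright}
\newcommand{\refl}{\mathrm{refl}}

\begin{document}

\title{Smoothing finite group actions on three-manifolds\\by compression}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof, using neither geometrization nor Nielsen realization, of Pardon's theorem that continuous finite group actions on smooth three-manifolds can be uniformly approximated by smooth ones.
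\end{abstract}

\section{Introduction}

A finite group of homeomorphisms of a three-manifold need not preserve any smooth structure.
Bing \cite{bing52} found an involution of $S^3$ fixing a wild sphere, and Montgomery--Zippin \cite{mz} found one fixing a wild circle.
Pardon \cite{pardon} proved that such wildness can always be removed by a small perturbation, which settled a question recorded by Edmonds \cite[p343]{edmonds85}.

The purpose of this paper is to give a simpler proof of Pardon's theorem.
Approximation is meant in the strong $C^0$ sense: a map $f$ into $M$ is a \emph{uniform limit} of maps of some class if, for every neighborhood $W\subseteq M\times M$ of the diagonal, some $f'$ in the class satisfies $(f(x),f'(x))\in W$ for all $x$.
Actions are regarded as maps $G\times M\to M$.

\begin{theorem}[Pardon]\label{main}
Let $G$ be a finite group, let $M$ be a smooth three-manifold (not necessarily compact), and let $\varphi:G\acts M$ be a continuous action.
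Then $\varphi$ is a uniform limit of smooth actions.
If $\varphi$ is already smooth near a closed invariant set $K$, these actions can be chosen equal to $\varphi$ near $K$.
\end{theorem}

Classical results smooth the action wherever it is locally free or a reflection.
The difficulty lies in the remaining set $X$, which has dimension at most one and may be wild.
Pardon cuts a neighborhood of $X$ along surfaces which are invariant up to isotopy, obtains a coherent homotopy action on the pieces, and realizes it by a genuine action.
This requires a lattice of incompressible surfaces, Waldhausen's theorem, the JSJ decomposition, hyperbolization, the deformation and rigidity theory of Kleinian groups, and Kerckhoff's theorem.
None of these appears below.

Here is an outline of our argument.
Let $N$ be an invariant neighborhood of $X$ with smooth boundary.
We keep the smooth action outside $N$, and about the inside we remember only that each individual element of $G$ extends over $N$.
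This is enough to compress $\partial N$ equivariantly on either side.
A compression to the outside is supplied by the equivariant Dehn lemma, and it enlarges $N$.
For a compression to the inside, we find an invariant system of curves bounding disks in $N$, and we \emph{define} a smooth action near these disks by coning; this shrinks $N$.
If loops in $\partial N$ are null-homotopic in the set where we work, the process ends with $\partial N$ a union of spheres, and coning once more gives a smooth action everywhere.
Thus we never have to realize an action on any given three-manifold other than a ball.

To keep the perturbation small, we compress in two rounds, each confined to a union of small disjoint open sets.
The first round takes place near a discrete set of points which cuts $X$ into short pieces.
It is applied simultaneously to $N$ and to a larger neighborhood $N^+$, and it breaks both into small components.
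The second round takes place inside the components of $N^+$, and it reduces $\partial N$ to spheres.

\begin{remark}
From \cite{pardon} we retain the division of $M$ into a reflection locus and a remainder, the use of Smith theory and of the Moise--Bing theorem, and the plan of working in small irreducible open sets and coning off spheres.
Compressing a surface on both sides until only spheres remain is an old technique, used by Fox \cite{fox}, and for neighborhoods of wild sets by McMillan \cite{mcmillan} and Brin--McMillan \cite{brinmcmillan}.
The hypothesis that each element of a group extends separately was studied by Ni--Wang--Wang \cite{nww}, who extend such an action from a surface in a homology sphere over a possibly different homology sphere.
Wild reflections were first treated by Craggs \cite{craggs}, whose method Pardon follows.
We instead insert a collar along the fixed surface, a standard device in decomposition theory \cite{davermanbook}.
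The new part of the proof is the localized compression procedure of \S\ref{secmoves} and its use in Theorem \ref{thin}.
\end{remark}

\begin{convention}
Manifolds are Hausdorff and paracompact.
Submanifolds are smooth unless called topological, but an \emph{arc} is any homeomorphic image of $[0,1]$.
We write $A^\circ$ for the interior of $A$.
Collars, tubular neighborhoods, and roundings of corners are chosen invariantly wherever a smooth finite group action is present.
\end{convention}

\section{Equivariant compression}

In this section we show how to compress an invariant surface when the group acts on only one side of it.
We use freely the loop theorem \cite{hempel}, Alexander's theorem that every sphere in $\RR^3$ bounds a ball \cite{alexander}, and Smale's theorem that diffeomorphisms of the disk rel boundary are isotopic to the identity, so that diffeomorphisms of $S^2$ extend over the ball \cite{smale}.
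A three-manifold is \emph{irreducible} if every sphere in its interior bounds a ball.
A loop in a surface is \emph{essential} if it is not null-homotopic there; it may be boundary parallel.

\subsection{Invariant curves}

Let $Q$ be an orientable three-manifold-with-boundary, and suppose $G$ acts smoothly on a subsurface of $\partial Q$.
By a \emph{meridian system} we mean an invariant closed one-manifold $c$ in the interior of this subsurface such that $G$ permutes the components of $c$ transitively, $G$ preserves a co-orientation of $c$ in $\partial Q$, and each component bounds a disk in $Q$.
The following lemma is proved by the familiar exchange argument for shortest curves (compare \cite{my81}).

\begin{lemma}\label{curves}
Let $G$ act smoothly on a compact subsurface $F\subseteq\partial Q$, and suppose that each element of $G$ extends to a homeomorphism of $Q$.
If some essential loop in $F$ is null-homotopic in $Q$, then $F$ contains a nonempty meridian system whose components are essential in $F$.
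\end{lemma}

\begin{proof}
Give $F$ an invariant metric which is a product near $\partial F$.
Among the loops which are essential in $F$ and null-homotopic in $Q$, consider those of least length $\ell$.
They are closed geodesics, and $G$ permutes them because its elements extend over $Q$.
Their lifts are exactly the shortest essential loops in the preimage $\widetilde F$ of $F$ in the universal cover $\widetilde Q$ (formed componentwise).

These lifts are simple, since otherwise we could split off a shorter essential loop.
We claim that no two of them, say $\alpha$ and $\beta$, cross.
Both are null-homologous in $\widetilde Q$, so their intersection number in $\partial\widetilde Q$ is even.
If they cross at all, they therefore cross at two distinct points, which divide them into arcs $\alpha_1,\alpha_2$ and $\beta_1,\beta_2$.
Say $\alpha_1$ is the shortest of the four.
The loops $\alpha_1\cup\beta_1$ and $\alpha_1\cup\beta_2$ have length at most $\ell$, and one of them is essential because $\beta$ is.
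That loop has a corner and can be shortened, a contradiction.

Hence the translates of one shortest loop have as their image an embedded one-manifold $c_0\subseteq F$.
The curves at a small fixed distance from $c_0$ lie in $F^\circ$, are essential, and are invariantly co-oriented away from $c_0$.
Each has a nonzero multiple which is null-homotopic in $Q$, so it bounds a disk by the loop theorem applied to an annular neighborhood.
Take one orbit of these curves.
\end{proof}

\subsection{Invariant disks}

A \emph{disk system} in $Q$ is a finite disjoint union of properly embedded disks.
When $G$ acts on all of $Q$, invariant disk systems are provided by the equivariant Dehn lemma of Meeks--Yau (see Edmonds \cite{edmonds86} for a combinatorial approach).
We recall their theorem and deduce the form we need.

\begin{theorem}[Meeks--Yau \cite{my81,my82}]\label{meeksyau}
In a compact orientable Riemannian three-manifold with strictly convex boundary, every simple closed curve in the boundary which is null-homotopic in the manifold bounds a disk of least area.
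Every such disk is smoothly and properly embedded.
Two such disks whose boundaries are equal or disjoint either coincide or have disjoint interiors.
\qed
\end{theorem}

\begin{corollary}\label{outside}
If $G$ acts smoothly on $Q$, then every meridian system bounds an invariant disk system.
\end{corollary}

\begin{proof}
Replace $Q$ by a compact invariant submanifold containing a neighborhood of disks spanning the given curves.
Choose an invariant metric, warped along a collar so that the boundary is strictly convex.
Let $\Delta$ be a least area disk bounded by one of the curves.
The translates of $\Delta$ with boundary $\partial\Delta$ have disjoint interiors, so the co-orientation of $\partial\Delta$ orders them linearly.
The stabilizer of $\partial\Delta$ preserves this finite ordered set, hence preserves $\Delta$.
Thus distinct translates of $\Delta$ have disjoint boundaries, and so are disjoint.
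\end{proof}

When $G$ acts only near $\partial Q$, we construct the action near the disks ourselves.

\begin{lemma}\label{inside}
Let $Q$ be irreducible, and let $(\psi_g)_{g\in G}$ be diffeomorphisms of $Q$ which form an action near $\partial Q$.
Every meridian system $c$ bounds a disk system $\Delta$ such that, after isotopies with compact support in $Q^\circ$, the $\psi_g$ preserve $\Delta$ and form an action near $\partial Q\cup\Delta$.
\end{lemma}

\begin{proof}
Choose coordinates $c\times[0,\varepsilon)\times(-1,1)$ near $c$, with $[0,\varepsilon)$ the collar direction, in which $G$ acts only on the first factor.
Span the components of $c$ by disks which agree with $c\times[0,\varepsilon)\times\{0\}$ near $c$, and make them disjoint by surgery along innermost circles.
Call the result $\Delta$.
Identify each of its components with the unit disk in such a way that $G$ acts on $c$ by isometries and the collar coordinate is radial.
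Extend the product structure near $c$ to a tubular neighborhood $\Delta\times(-1,1)$.
Coning the action on $c$ gives a smooth action $\alpha$ on $\Delta\times(-1,1)$, trivial on the second factor, which agrees with $\psi$ near $c$.

Fix $g$.
The disk systems $\psi_g(\Delta)$ and $\alpha_g(\Delta)=\Delta$ agree near their common boundary.
Since $Q$ is irreducible, the usual innermost circle argument gives an isotopy carrying the first to the second, with compact support in $Q^\circ$.
By Smale's theorem and the uniqueness of tubular neighborhoods, a further such isotopy makes $\psi_g$ equal to $\alpha_g$ near $\Delta$.
Do this for each $g$ separately.
The group relations then hold near $\Delta$ because they hold for $\alpha$.
\end{proof}

\subsection{Actions modulo a region}\label{secmoves}

A \emph{region} in a three-manifold $M$ is a closed subset which is a codimension zero submanifold-with-boundary.

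\begin{definition}
An \emph{action modulo} a region $N$ is a family of homeomorphisms $\psi_g:M\to M$, indexed by $g\in G$, which preserve $N$ and form a smooth action on some neighborhood of $M\setminus N^\circ$.
A set is \emph{invariant} if every $\psi_g$ maps it onto itself.
\end{definition}

No relation among the $\psi_g$ is required on the rest of $N$, not even up to homotopy.
For the remainder of this section we are given the following data:
\begin{itemize}
\item An action $\psi$ modulo $N$, and an invariant region $N^+$ containing $N$ in its interior. We put $S=\partial N\cup\partial N^+$.
\item An invariant open set $U$ on which every $\psi_g$ is a diffeomorphism. The components of $U$ form a locally finite family, and each is relatively compact, irreducible, and embeddable in $\RR^3$.
\item An invariant subsurface $F\subseteq S\cap U$ whose intersection with each component of $U$ is compact.
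\end{itemize}
A \emph{compressing disk} is a disk in $U$ which meets $S$ transversely and exactly in its boundary, this boundary being an essential curve in $F^\circ$.
We modify the data, keeping $U$ fixed, by three kinds of moves.
\begin{itemize}
\item\emph{Filling.} Add to both $N$ and $N^+$ an orbit of compact components of $M\setminus N^\circ$ which lie in $U$. This deletes some closed components of $S$, along with the part of $F$ which they contain.
\item\emph{Adjusting.} Change the $\psi_g$ by isotopies with compact support in $U\cap N^\circ$.
\item\emph{Compressing.} Given an invariant union of disjoint compressing disks near which $\psi$ is an action, surger $S$ and $F$ along it. Thus a thin invariant neighborhood of each disk is added to or removed from $N$ (if its boundary lies on $\partial N$) or $N^+$ (if it lies on $\partial N^+$).
\end{itemize}
Each move produces data of the same kind.
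Nothing changes outside $U$, and neither does the way in which each $\psi_g$ permutes the components of $U$.

\begin{proposition}\label{compress}
By making finitely many moves in each orbit of components of $U$, we can arrange that there is no compressing disk.
\end{proposition}

\begin{proof}
Moves in different orbits do not interact, so we may assume there is just one orbit.
Then $F$ is compact, and we induct on
\[
\kappa(F)=\sum_j\bigl(2-\chi(F_j)\bigr)^2,
\]
the sum being over the components of $F$.
The number $2-\chi(F_j)$ is nonnegative and vanishes only for spheres.
Surgery along a nonseparating curve lowers it by two.
Surgery along a separating curve splits it into two summands, both positive if the curve is essential.
So no move increases $\kappa$, and compressing strictly decreases it.

Begin by filling as much as possible.
Then $N\cap U$ is irreducible.
Indeed, a sphere in its interior bounds a ball in $U$, and the intersection of this ball with $M\setminus N^\circ$ is a union of compact components of $M\setminus N^\circ$ lying in $U$, hence is empty.

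Suppose there is a compressing disk.
It lies in one of the invariant manifolds-with-boundary
\[
N\cap U,\qquad (N^+\setminus N^\circ)\cap U,\qquad U\setminus(N^+)^\circ,
\]
which we call $Q$.
Each $\psi_g$ restricts to a diffeomorphism of $Q$, so Lemma \ref{curves} gives a meridian system of essential curves in $F\cap\partial Q$.
In the first case, Lemma \ref{inside} shows that after adjusting, it bounds an invariant disk system near which $\psi$ is an action.
In the other two cases $\psi$ is already an action on $Q$, and Corollary \ref{outside} gives such a disk system.
Compressing along it decreases $\kappa$.
\end{proof}

We next record what the moves preserve.
The surface $S\setminus F^\circ$ changes only by losing components.
Let $R$ be the union of $F$ with some of the components of $S\setminus F^\circ$; it is carried along by the moves in the evident way.

\begin{lemma}\label{preserved}
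Under the moves of Proposition \ref{compress}:
\begin{enumerate}
\item Each component of the final $R$ lies in the union of one component of the initial $R$ and the components of $U$ which meet it.
\item If initially every loop in $R\cap\partial N$ is null-homotopic in $N^+$, then the same is true at the end.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), no move joins two components of $R$, and the caps added by a surgery lie in the same component of $U$ as the surgery curve.

For (2), filling shrinks $R$ and enlarges $N^+$, and adjusting changes neither.
Compressing $\partial N$ leaves $N^+$ unchanged, and any loop in the new surface can be homotoped off the caps into the old one.
Compressing $\partial N^+$ either enlarges $N^+$ or cuts it along disks disjoint from $\partial N$.
In the latter case, a null-homotopy of a loop in $\partial N$ can be cut off along those disks and pushed off them.
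Infinitely many moves cause no trouble, since a null-homotopy is only ever altered inside the finitely many components of $U$ which it meets.
\end{proof}

Finally, once there is no compressing disk, $F$ cannot run across any sphere.
The sphere here need not be invariant.

\begin{lemma}\label{barrier}
Suppose there is no compressing disk.
Let $D\subseteq U$ be a closed ball with $\partial D\cap S\subseteq F^\circ$.
Then no component of $F$ has boundary points both inside and outside $D$.
\end{lemma}

\begin{proof}
Perturb $\partial D$ to be transverse to $S$.
We claim that every curve of $\partial D\cap S$ bounds a disk in $F$.
If not, choose one which is innermost on the sphere $\partial D$ among those essential in $F$.
It bounds a disk $\Delta\subseteq\partial D$ such that every curve of $\Delta^\circ\cap S$ bounds a disk in $F$.
Take an innermost such disk in $F$; it does not contain the essential curve $\partial\Delta$.
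Replacing the corresponding subdisk of $\Delta$ by a parallel copy of it reduces the number of curves in $\Delta^\circ\cap S$.
Repeating this turns $\Delta$ into a compressing disk, a contradiction.

A component of $F$ with nonempty boundary therefore meets $\partial D$ only within finitely many disjoint disks in its interior.
The complement of these disks is connected, so it lies on one side of $\partial D$.
\end{proof}

\section{Proof of the main theorem}

\subsection{Fixed sets}

We need the following classical facts about periodic homeomorphisms.

\begin{theorem}[{Newman \cite{newman}; Smith \cite{smith}, see \cite[V.16.32, V.20.1--2]{bredon}}]\label{smith}
The fixed set of a nontrivial periodic homeomorphism of a connected manifold has empty interior.
If the manifold has dimension three and the period is prime, then near each of its points the fixed set is a topological manifold of dimension $0$, $1$, or $2$.
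\qed
\end{theorem}

Given a continuous action $G\acts M$ on a three-manifold, let $G_x$ be the stabilizer of $x$, and let $H_x$ be its image in the homeomorphism group of the component containing $x$.
Let $M^\refl$ be the open invariant set of points $x$ such that $H_x$ is either trivial or generated by an involution whose fixed set is a topological surface near $x$.

\begin{lemma}\label{arcs}
A homeomorphism of prime order whose fixed set is a topological surface near $x$ exchanges the two local sides of this surface.
If $x\notin M^\refl$, then near $x$ the fixed set of $G_x$ is contained in an arc.
\end{lemma}

\begin{proof}
If such a homeomorphism preserved the sides, we could replace it by the identity on one side, in a connected invariant neighborhood of $x$, and contradict Newman's theorem.
So it exchanges the sides.
It therefore reverses the local orientation at $x$, because by Alexander duality a local orientation of $M$ is determined by a local orientation of the surface and a choice of side.

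Now let $x\notin M^\refl$.
If some nontrivial element of $H_x$ preserves the local orientation, then so does one of prime order, and its fixed set has dimension at most one near $x$.
Otherwise $H_x$ has order two, and its fixed set has dimension at most one near $x$ by the definition of $M^\refl$.
\end{proof}

\subsection{Approximation theorems}

In a uniform approximation on an open subset of $M$, we may require the error to tend to zero at the frontier of that subset.
A homeomorphism or an action can thus be approximated on an open subset (invariant, in the case of an action) and left unchanged on the complement.
We use this without further comment.

\begin{theorem}[Moise \cite{moise}, Bing \cite{bing59}; see also \cite{hamilton,munkres}]\label{moise}
A topological three-manifold-with-boundary admits a smooth structure, which can be chosen to agree with a given one near a closed set.
A homeomorphism between smooth three-manifolds is a uniform limit of diffeomorphisms, which can be chosen to agree with it near any closed set near which it is already a diffeomorphism.
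\qed
\end{theorem}

\begin{corollary}\label{makesmooth}
Let $\psi$ be an action modulo $N$, and let $U$ be an invariant open set.
By changing the $\psi_g$ only in $U\cap N^\circ$, we can obtain an action modulo $N$ which consists of diffeomorphisms on $U$ and permutes the components of $U$ as before.
\end{corollary}

\begin{proof}
Choose a closed neighborhood $E$ of $M\setminus N^\circ$ near which $\psi$ is a smooth action.
Approximate each $\psi_g|_U$ by a diffeomorphism, relative to $U\cap E$.
\end{proof}

The next two results are needed only to deal with wild reflections.

\begin{theorem}\label{crumpled}
Near each of its points, a topologically embedded surface in a three-manifold coincides with a topologically embedded sphere lying in a coordinate ball \textup{(Bing \cite[Theorem 5]{bing61}; see also \cite[\S5.4]{burgesscannon})}.
If $C$ is the closure of a complementary component of a topologically embedded sphere in $S^3$, then attaching an external collar to $C$ along that sphere yields a closed three-cell \textup{(Hosay \cite{hosay}, Lininger \cite{lininger}; see also \cite{daverman69})}.
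\qed
\end{theorem}

\begin{theorem}[{Armentrout \cite{armentrout}, Siebenmann \cite[Theorem A]{siebenmann}}]\label{celllike}
Let $\pi:M'\to M$ be a proper surjection between topological three-manifolds.
Suppose that each fiber is a point or an arc and has a neighborhood which embeds in $S^3$.
Then $\pi$ is a uniform limit of homeomorphisms.
\qed
\end{theorem}

This is a special case of the approximation theorem for cell-like maps; the condition on neighborhoods serves to exclude fake cells.

\subsection{Smoothing over the reflection locus}

\begin{proposition}\label{reflection}
Theorem \ref{main} holds when $M=M^\refl$.
\end{proposition}

\begin{proof}
The points with $H_x\ne1$ form an invariant topological surface $\Sigma$, closed as a subset of $M$.
Let $K'$ be a closed invariant neighborhood of $K$ near which $\varphi$ is smooth.
Choose an invariant continuous function $\tau:\Sigma\to[0,1]$ which vanishes exactly on $\Sigma\cap K'$.
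Cut $M$ along $\Sigma$, and insert the interval $[-\tau(x),\tau(x)]$ between the two copies of each $x\in\Sigma$.
The resulting space $M'$ carries an action $\varphi'$, in which the generator of $H_x$ reverses the interval over $x$.
Collapsing the intervals gives an equivariant proper map $\pi:M'\to M$.

Over a neighborhood of $x\in\Sigma$, the space $M'$ is the double of one side of $\Sigma$ with a collar of width $\tau$ attached (Lemma \ref{arcs}).
If $\tau(x)>0$, this half is an open subset of a closed three-cell, by Theorem \ref{crumpled}.
If $\tau(x)=0$, then $\varphi$ is smooth near $x$, and this half is modeled on $\{(y,t)\in\RR^2\times\RR:t\leq\tau(y)\}$, which is a topological half-space.
Hence $M'/G$ is a topological manifold-with-boundary, $M'$ is a topological manifold, and every fiber of $\pi$ has a neighborhood which embeds in $S^3$.

By Theorem \ref{moise}, the smooth structure on $M'/G$ given near $K/G$ extends to all of $M'/G$.
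Together with a smooth collar of the boundary, it determines a smooth structure on $M'$ for which $\varphi'$ is smooth.
Near $K/G$ we take the collar to come from an invariant tubular neighborhood of $\Sigma$, so that $\pi$ is a diffeomorphism over a neighborhood of $K$.

Apply Theorem \ref{celllike} over $M\setminus K'$, and then Theorem \ref{moise}, to approximate $\pi$ by a diffeomorphism $h$ which equals $\pi$ over a neighborhood of $K$.
The action $h\varphi'h^{-1}$ is smooth and equals $\varphi$ near $K$.
It approximates $\varphi$, because $h\varphi'(g)$ is close to $\pi\varphi'(g)=\varphi(g)\pi$, which is close to $\varphi(g)h$.
\end{proof}

\subsection{Smoothing near a set which lies locally in an arc}

We now carry out the two rounds of compression.

\begin{theorem}\label{thin}
Let $\varphi:G\acts M$ be a continuous action on a smooth three-manifold which is smooth outside a closed invariant set $X$.
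Suppose that every point of $X$ has a neighborhood in $X$ which is contained in an arc in $M$.
Then for every neighborhood $O$ of $X$, the action $\varphi$ is a uniform limit of smooth actions equal to $\varphi$ outside $O$.
\end{theorem}

\begin{proof}
Fix a neighborhood $W$ of the diagonal.
Shrinking $O$, we may assume it is open, is invariant, and contains no component of $M$.
Choose a locally finite cover $\sB$ of $M$ by relatively compact open sets diffeomorphic to $\RR^3$.
We take it so fine that every member meeting $X$ lies in $O$, and that $B\times B'\subseteq W$ whenever $B,B'\in\sB$ intersect.
Fix an open star refinement of $\sB$, and call a set \emph{small} if it lies in a member of this refinement.
Thus a small set, together with any collection of small sets meeting it, lies in a member of $\sB$.

\medskip\noindent\emph{Step 1: Cut points.}
Every point of $X$ has arbitrarily small open neighborhoods in $X$ with at most two frontier points in $X$, obtained by intersecting $X$ with subintervals of an arc.
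Take a locally finite cover of $X$ by such sets, with small closures, and let $Z$ be the union of the orbits of their frontier points.
Then $Z$ is closed and discrete, and membership in each set of the cover is locally constant on $X\setminus Z$.
So every closed set $A\subseteq M$ disjoint from $Z$ has the following property:
\begin{itemize}
\item[$(*)$] $X\cap A$ is the disjoint union of a locally finite family of small compact sets, each contained in an arc.
\end{itemize}

Choose a locally finite family of disjoint open balls $B_z\ni z$, for $z\in Z$, such that $X\cap B_z$ lies in an arc and $\bigcup_g\varphi(g)^{-1}(B_{gz})$ is small.
Let $U_z$ be the component of $\bigcap_g\varphi(g)^{-1}(B_{gz})$ containing $z$, and let $U=\bigcup_zU_z\subseteq O$.
Then $\varphi(g)U_z=U_{gz}$.
Moreover $U_z$ is irreducible.
Indeed, the open cells $\varphi(g)^{-1}(B_{gz})$ lie in a single member of $\sB$, and the ball bounded there by a sphere in $U_z$ lies in each of these cells, by the Jordan--Brouwer theorem.

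Choose closed balls $D_z\subseteq U_z$ with $z\in D_z^\circ$, and put $D=\bigcup_zD_z$.
Let $C$ be a closed invariant neighborhood of $\partial D$ contained in $U\setminus Z$, and set
\[
A_0=C\cup(M\setminus D^\circ),\qquad A_1=C\cup D.
\]
Both sets satisfy $(*)$: the first because it misses $Z$, and the second because each $X\cap A_1\cap U_z$ is compact, small, and contained in an arc.

\medskip\noindent\emph{Step 2: Two neighborhoods of $X$.}
Since $\varphi$ is smooth off $X$, every neighborhood of $X$ contains an invariant region with $X$ in its interior, namely a sublevel set of a suitable invariant function.
By $(*)$, we can choose such a region $N^+\subseteq O$ so that
\begin{itemize}
\item[(a)] each component of $N^+\cap A_0$ lies in a small set which meets $X$.
\end{itemize}
We then choose such a region $N\subseteq(N^+)^\circ$ so that
\begin{itemize}
\item[(b)] every loop in $N\cap A_0$, and every loop in $N\cap A_1$, is null-homotopic in $N^+$.
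\end{itemize}
To see that this is possible, note that each compact set in $(*)$ is covered by finitely many disjoint arcs in $(N^+)^\circ$.
An arc is an absolute retract, so it has a neighborhood whose inclusion into $N^+$ is null-homotopic.
Thus $X\cap A_i$ has an open neighborhood $O_i$ all of whose loops are null-homotopic in $N^+$, and it suffices to take $N$ disjoint from the closed sets $A_i\setminus O_i$.

Put $S=\partial N\cup\partial N^+$.
Choose an invariant subsurface $F\subseteq S\cap C$, closed in $S$, with $S\cap\partial D\subseteq F^\circ$.
Write $S\setminus F^\circ=S_0\sqcup S_1$, where $S_0$ lies outside $D$ and $S_1$ lies inside.
Then $R_i:=F\cup S_i$ is contained in $A_i$.

\medskip\noindent\emph{Step 3: The first round.}
Regard $\varphi$ as an action modulo $N$, make it smooth on $U$ by Corollary \ref{makesmooth}, and apply Proposition \ref{compress}.
We keep the names $N$, $N^+$, $S$, $F$, $S_i$, $R_i$ for the modified objects, and we call the resulting action modulo $N$ by the name $\psi$.
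All changes took place in $U$, so $O$ is still invariant and still contains $N^+$.
Also $S\cap\partial D\subseteq F^\circ$ still holds, since $S\setminus F^\circ$ has only lost components.

By Lemma \ref{barrier}, no component of $F$ meets both $S_0$ and $S_1$.
Hence each component of $S$ is contained in $R_0$ or in $R_1$.
Components of $R_1$ lie in a single $U_z$, and components of $R_0$ are controlled by (a) and Lemma \ref{preserved}(1).
Using also (b) and Lemma \ref{preserved}(2), we conclude that
\begin{itemize}
\item[(a$'$)] each component of $S$ lies in a member of $\sB$ which is contained in $O$, and
\item[(b$'$)] every loop in $\partial N$ is null-homotopic in $N^+$.
\end{itemize}

\medskip\noindent\emph{Step 4: Filling in $N^+$.}
By (a$'$), each component $T$ of $\partial N^+$ is a closed surface and bounds a compact region $\hat T\subseteq O$ inside a member of $\sB$.
As $O$ contains no component of $M$, this is the only compact region in $O$ with boundary $T$, and any two such regions are disjoint or nested.
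They form a locally finite family, since $\sB$ and the components of $\partial N^+$ do.
Their union $L$ is therefore an invariant region whose components are the maximal $\hat T$.

Since each $T$ is connected, the complement of $L$ in any component of $M$ is connected.
This complement misses $\partial N^+$ and contains a point outside $O$, so it misses $N^+$.
Thus $N^+\subseteq L$.
Moreover $L^\circ$ is irreducible, by Alexander's theorem, because each of its components has connected complement in a member of $\sB$.

\medskip\noindent\emph{Step 5: The second round.}
Apply Corollary \ref{makesmooth} and Proposition \ref{compress} again, now with $L$, $L^\circ$, and $\partial N$ in the roles of $N^+$, $U$, and $F$.
These moves do not change $L$.
Afterwards, the surface $\partial N$ has no compressing disk in $L^\circ$, so by the loop theorem each of its components is $\pi_1$-injective there.
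On the other hand, (b$'$) and Lemma \ref{preserved}(2) show that all its loops are null-homotopic in $L$.
Hence $\partial N$ is a union of spheres.

These spheres bound balls in $L^\circ$.
The maximal such balls are disjoint, and their union $\hat N$ is invariant and contains $N$.
So we have a smooth action on a neighborhood of $M\setminus\hat N^\circ$.
By uniformization, its restriction to $\partial\hat N$ preserves a round metric on these spheres.
By Smale's theorem, we can identify each component of $\hat N$ with the unit ball, isometrically on the boundary and so that an invariant collar is radial.
Coning now extends the action on $M\setminus\hat N^\circ$ to a smooth action $\tilde\varphi:G\acts M$.

It remains to compare $\tilde\varphi$ with $\varphi$.
They agree outside $U\cup L\subseteq O$.
Let $\psi$ be as at the end of Step 3.
For every $g$ and $x$, the points $\varphi(g)x$ and $\psi_g(x)$ are equal or lie in the same $U_z$, while $\psi_g(x)$ and $\tilde\varphi(g)x$ are equal or lie in the same component of $L$.
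Each $U_z$ and each component of $L$ lies in a member of $\sB$, so $(\varphi(g)x,\tilde\varphi(g)x)\in W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Using the stabilizers of the given action $\varphi$, define closed invariant sets
\[
X_k=\{x\in M\setminus M^\refl:|G_x|\geq k\}.
\]
Thus $X_1=M\setminus M^\refl$ and $X_{|G|+1}=\varnothing$.
Near a point $x\in X_k\setminus X_{k+1}$, all stabilizers are subgroups of $G_x$, so all nearby points of $X_k$ are fixed by $G_x$.
By Lemma \ref{arcs}, the set $X_k\setminus X_{k+1}$ therefore lies locally in an arc.

We construct actions $\varphi_k$, arbitrarily close to $\varphi$, which are smooth outside $X_k$ and equal to $\varphi$ on $X_k$ and near $K$.
To obtain $\varphi_1$, choose a closed invariant neighborhood of $K$ near which $\varphi$ is smooth, and apply Proposition \ref{reflection} to $M^\refl$ relative to its intersection with this neighborhood.
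Given $\varphi_k$, let $\Omega$ be an invariant open neighborhood of $K$ on which $\varphi_k=\varphi$ is smooth.
Apply Theorem \ref{thin} to the action $\varphi_k$ on $M\setminus X_{k+1}$, with $X=X_k\setminus(X_{k+1}\cup\Omega)$ and with $O$ disjoint from a neighborhood of $K$.
Extending the result by $\varphi$ on $X_{k+1}$ gives $\varphi_{k+1}$.
The action $\varphi_{|G|+1}$ is the required smooth approximation.
\end{proof}

\end{document}
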